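\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Winding numbers and real roots]{Winding numbers for alcoved polytopes and real roots for slices of prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

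\begin{abstract}
D. Kim proved that the $h^*$-vector of a hypersimplex counts certain decorated ordered set partitions by winding number, and Ferroni and McGinnis extended this to slices of prisms. We give a formula with the same objects and the same statistic for every alcoved polytope. We also show that the $h^*$-polynomial of every slice of a prism is real-rooted once the dimension exceeds an absolute constant. In particular, all but finitely many hypersimplices have a log-concave and unimodal $h^*$-vector.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $c=(c_1,\dots,c_n)\in\Z_{>0}^n$. Write $c(T)=\sum_{j\in T}c_j$ and $|c|=c([n])$. For an integer $0<k<|c|$, the \textit{slice of a prism} is
$$R_{k,c}=\{x\in\R^n\mid 0\le x_j\le c_j,\ x_1+\cdots+x_n=k\}.$$
The choice $c=(1,\dots,1)$ gives the hypersimplex $\Delta_{k,n}$, and $c=(r,\dots,r)$ gives the cross section of a hypercube $I^n_{r,k}$.

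More generally, an \textit{alcoved polytope} \cite{LP} is a polytope $\mathcal P$ in the hyperplane $x_1+\cdots+x_n=k$ cut out by integer bounds on sums $x_i+x_{i+1}+\cdots+x_j$ of consecutive coordinates. Up to lattice equivalence we may, and always do, assume that $\dim\mathcal P=n-1$ and $\mathcal P\subset\R^n_{\ge0}$. The class includes positroid polytopes and order polytopes. We write $\mathcal P^\circ$ for the relative interior. The $h^*$-polynomial $h^*(\mathcal P;t)=\sum_dh^*_d(\mathcal P)t^d$ is defined by
$$\sum_{m\ge0}|m\mathcal P\cap\Z^n|\,t^m=\frac{h^*(\mathcal P;t)}{(1-t)^n}.$$

A \textit{decorated ordered set partition} of type $(k,n)$ is a placement of $1,\dots,n$ on $k$ equally spaced spots of a circle, up to rotation. The occupied spots give the blocks $L_1,L_2,\dots$, and $l_i$ is the clockwise distance from $L_i$ to the next block. The \textit{winding vector} $w\in\{0,\dots,k-1\}^n$ records the clockwise distance $w_i$ from $i$ to $i+1$, with indices modulo $n$. The \textit{winding number} is $(w_1+\cdots+w_n)/k$. Each vector in $\{0,\dots,k-1\}^n$ whose sum is divisible by $k$ comes from exactly one such partition \cite[Proposition 2.4]{Kim}. A partition is \textit{$c$-compatible} if $l_i<c(L_i)$ for all $i$.

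\begin{Th}[\cite{Kim}; {\cite[Theorem 1.7]{FM}}]\label{known}
The coefficient $h^*_d(R_{k,c})$ is the number of $c$-compatible decorated ordered set partitions of type $(k,n)$ with winding number $d$.
\end{Th}

For $I^n_{r,k}$ this was conjectured by Early \cite{Early} and proved by Kim. The general case is due to Ferroni and McGinnis. For the hypersimplex there are equivariant refinements \cite{EKS,CK} and a flag refinement \cite{Jflag}. For positroid polytopes \cite{Jpos} and alcoved polytopes \cite{BJ} there are formulas coming from shellings, which depend on the choice of a first alcove. Bullock and Jiang \cite{BJ} connected these to winding numbers for $\Delta_{2,n}$.

Our first result is a winding number formula for all alcoved polytopes. It involves no choice of alcove.

\begin{Def}
Let $x\in\R^n_{>0}$ have coordinate sum $k$, and mark the $n$ distinct points $p_i=x_1+\cdots+x_i$ on the circle $\R/k\Z$. We say that $x$ \textit{carries} a winding vector $w$ if the jumps $p_i\mapsto p_i-w_i$ permute the marked points. A decorated ordered set partition is \textit{$\mathcal P$-admissible} if its winding vector is carried by some $x\in\mathcal P^\circ$.
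\end{Def}

\begin{Th}\label{A}
For every alcoved polytope $\mathcal P$, the coefficient $h^*_d(\mathcal P)$ is the number of $\mathcal P$-admissible decorated ordered set partitions of type $(k,n)$ with winding number $d$.
\end{Th}

\begin{Ex}\label{pyr}
Let $(k,n)=(2,4)$. Every $x$ carries $0000$. The vector $0101$ is carried when $x_1+x_2=1$, the vector $1010$ when $x_2+x_3=1$, and $1111$ when both equations hold. The other four winding vectors force some $x_i=1$. Thus $h^*(\Delta_{2,4};t)=1+2t+t^2$. For the pyramid $\Delta_{2,4}\cap\{x_1+x_2\le1\}$, only $0000$ and $1010$ are admissible, and we get $1+t$.
\end{Ex}

\begin{Rem}
A partition is $c$-compatible exactly when the subspace $\{x(L_i)=l_i\text{ for all }i\}$ meets $R_{k,c}^\circ$. This rule does not extend to alcoved polytopes: for the pyramid above it selects three partitions instead of two. On $R_{k,c}$, admissible and $c$-compatible partitions are equinumerous for each $d$, by Theorems \ref{known} and \ref{A}, but the two sets can differ. For example, $(2,2,1,1,0)$ is carried by $(\frac34,\frac12,\frac12,\frac12,\frac34)\in\Delta_{3,5}^\circ$, although its partition has a singleton block.
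\end{Rem}

Our second result concerns the distribution of the winding number in Theorem \ref{known}. De Loera, Haws and K\"oppe \cite{DHK} conjectured that $h^*$-vectors of matroid polytopes are unimodal. Real-rootedness was conjectured for matroid polytopes by Ferroni \cite{Fer} and for slices of prisms in \cite{FM}. Fu \cite{Fu} disproved it for general matroids. For hypersimplices it is known when $k=2$ \cite{FJS}. Adiprasito and Zhang proved it for $k=3$, and for each \emph{fixed} $k$ when $n$ is large (see the account in \cite[Section 1]{Fu}). We remove the dependence on $k$ and allow any $c$.

\begin{Th}\label{B}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$, all $c\in\Z^n_{>0}$ and all $0<k<|c|$, the polynomial $h^*(R_{k,c};t)$ has only real roots. Hence the numbers of $c$-compatible decorated ordered set partitions with winding number $0,1,2,\dots$ form a log-concave and unimodal sequence.
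\end{Th}

\begin{Cor}\label{C}
Up to lattice equivalence, all but finitely many of the polytopes $I^n_{r,k}$, and in particular all but finitely many hypersimplices, have a real-rooted $h^*$-polynomial.
\end{Cor}

We have not computed $n_0$, and our argument would give a very large value. The conjecture of \cite{FM} for $n<n_0$ is not settled here. The proofs of Theorems \ref{A} and \ref{B} are independent of each other.

\section{Proof of Theorem \ref{A}}

\subsection{The points carrying a fixed winding vector}

Suppose that $x$ carries $w$, and define $\pi\in S_n$ by $p_{\pi(i)}\equiv p_i-w_i \pmod k$. Since $0<p_1<\cdots<p_n=k$ and $0\le w_i<k$, we have
\begin{equation}\label{jump}
w_i=\begin{cases}p_i-p_{\pi(i)}&\text{if }\pi(i)\le i,\\ p_i-p_{\pi(i)}+k&\text{if }\pi(i)>i.\end{cases}
\end{equation}
Summing over $i$ shows that the winding number is $\exc(\pi)=|\{i\mid\pi(i)>i\}|$.

The next lemma is a variant of the disjointness statement in Meinrenken's affine version of Waldspurger's tiling theorem \cite{Mei}.

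\begin{Lemma}\label{unique}
The permutation $\pi$ depends only on $w$, and not on the point $x$ carrying it.
\end{Lemma}

\begin{proof}
Let $w$ have winding number $d$. Extend indices to $\Z$ by $p_{i+n}=p_i+k$ and $w_{i+n}=w_i$. The equation $p_{f(i)}=p_i-w_i$ defines a bijection $f:\Z\to\Z$ that lifts $\pi$ and satisfies $f(i+n)=f(i)+n$. By \eqref{jump}, $\sum_{i=1}^n(f(i)-i)=-nd$. Let $p'$ and $f'$ come from another point carrying $w$. Then $f'f^{-1}$ lies in the group $G$ of bijections $\nu:\Z\to\Z$ with $\nu(j+n)=\nu(j)+n$ and $\sum_{j=1}^n(\nu(j)-j)=0$. For $\nu\in G$ put
$$N(\nu)=\sum_{j\bmod n}(p'_{\nu(j)}-p_j)^2.$$
Substituting $j=f(i)$ gives $N(f'f^{-1})=N(\mathrm{id})$.

If $\nu\ne\mathrm{id}$, then $\nu(j)>\nu(j+1)$ for some $j$. Exchanging these two values, periodically, lowers $N$ by $2(p'_{\nu(j)}-p'_{\nu(j+1)})(p_{j+1}-p_j)>0$. Only finitely many $\nu$ have $N(\nu)$ below a given bound, so the identity is the unique minimizer of $N$. Hence $f'=f$.
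\end{proof}

For an admissible $w$ we may therefore write $\pi_w$. Let $X_w$ be the affine subspace of $\{\sum x_i=k\}$ defined by \eqref{jump} with $\pi=\pi_w$. The points of $\mathcal P^\circ$ carrying $w$ are exactly those of $X_w\cap\mathcal P^\circ$. The equations fix the differences $p_i-p_j$ inside each cycle of $\pi_w$, so $\dim X_w=\cyc(\pi_w)-1$, where $\cyc$ counts cycles.

\subsection{A signed count over interior faces}

The hyperplanes $p_i-p_j\in\Z$ cut $\mathcal P$ into a unimodular triangulation \cite{LP}. Let $\mathcal F$ be the set of its relatively open faces that lie in $\mathcal P^\circ$. By Ehrhart reciprocity (see \cite{EC1}),
$$\frac{t^nh^*(\mathcal P;1/t)}{(1-t)^n}=\sum_{m\ge1}|m\mathcal P^\circ\cap\Z^n|\,t^m=\sum_{F\in\mathcal F}\Big(\frac t{1-t}\Big)^{\dim F+1}.$$
Thus
\begin{equation}\label{faces}
h^*(\mathcal P;t)=\sum_{F\in\mathcal F}(t-1)^{\codim F}.
\end{equation}

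\begin{Lemma}\label{local}
For each $F\in\mathcal F$, we have $\sum_{w:\,F\subseteq X_w}\sgn(\pi_w)\,t^{\exc(\pi_w)}=(1-t)^{\codim F}$.
\end{Lemma}

\begin{proof}
Pick $x\in F$. The relation $p_i-p_j\in\Z$ splits $[n]$ into $\dim F+1$ classes. By \eqref{jump}, the vectors carried by $x$ correspond bijectively to the permutations that preserve every class. So the sum factors over the classes. A class of size $b$ contributes $\sum_{\pi\in S_b}\sgn(\pi)t^{\exc(\pi)}$. This is the determinant of the $b\times b$ matrix with $t$ above the diagonal and $1$ elsewhere, which is the classical value $(1-t)^{b-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For an admissible $w$, the set $X_w\cap\mathcal P^\circ$ is a relatively open polytope of dimension $\cyc(\pi_w)-1$. It is a union of faces in $\mathcal F$, so Euler's relation gives
$$\sum_{F\in\mathcal F,\ F\subseteq X_w}(-1)^{\codim F}=(-1)^{n-\cyc(\pi_w)}=\sgn(\pi_w).$$
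By Lemma \ref{local} and \eqref{faces},
$$\sum_{w\text{ admissible}}t^{\exc(\pi_w)}=\sum_{F\in\mathcal F}(-1)^{\codim F}\sum_{w:\,F\subseteq X_w}\sgn(\pi_w)\,t^{\exc(\pi_w)}=h^*(\mathcal P;t).$$
Since $\exc(\pi_w)$ is the winding number, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{B}}

Throughout this section $n$ is large. The letters $a$ and $C$ denote positive absolute constants that may change from line to line. \textbf{All estimates written with $O$, $o$ or $\asymp$ are uniform in $k$ and $c$.}

We locate the roots of very small and very large modulus by finding a dominant term in the Ehrhart series. For the other roots, we compare with a dilated simplex when $k\le n^{0.99}$, and use Poisson summation when $k>n^{0.99}$.

\subsection{Katzman's formula and the extreme roots}

Replacing $c_j$ by $\min(c_j,k)$ does not change the polytope, and $x\mapsto c-x$ replaces $k$ by $|c|-k$. Repeating these steps and reordering, we may assume
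\begin{equation}\label{norm}
c_n\le\cdots\le c_1\le k\le|c|/2.
\end{equation}
Let $E(m)=E_+(m)$ be the Ehrhart polynomial. Let $E_-(m)$ count the interior lattice points of the $m$-th dilate, with $E_-(0)=0$. For $\eps=\pm$ put $F_\eps(t)=\sum_mE_\eps(m)t^m$, and write $F=F_+$. Reciprocity says that $E_-(m)=(-1)^{n-1}E(-m)$ for $m\ge1$, and that
\begin{equation}\label{recip}
F(1/t)=(-1)^nF_-(t).
\end{equation}
Let $m_\eps$ be the least $m$ with $E_\eps(m)>0$. Then $m_+=0$, while $m_-=\lceil n/k\rceil$ if $k<n$ and $m_-\le2$ otherwise. We have $E_\eps(m)>0$ for all $m\ge m_\eps$, and $\deg h^*=n-m_-$.

Inclusion-exclusion on the upper bounds gives the formula of Katzman \cite{Katz}, in the generality of \cite{FM}. With $\kappa=k-c(T)$,
\begin{equation}\label{katz}
E(m)=\sum_{c(T)<k}(-1)^{|T|}\binom{\kappa m-|T|+n-1}{n-1}.
\end{equation}
Extracting every $\kappa$-th coefficient of $q^{|T|}(1-q)^{-n}$ turns this into the identity of rational functions
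\begin{equation}\label{roots}
F(t)=\sum_{c(T)<k}\frac{(-1)^{|T|}}{\kappa}\sum_{q^\kappa=t}\frac{q^{|T|}}{(1-q)^n}.
\end{equation}

For $m>m_\eps$ define
$$Q_\eps(m)=\frac{E_\eps(m)^2}{E_\eps(m-1)E_\eps(m+1)},\qquad\rho_\eps(m)=\Big(\frac{E_\eps(m-1)}{E_\eps(m+1)}\Big)^{1/2}.$$
Let $J_j(m)$ be the range allowed for the $j$-th coordinate. It is $\{0,\dots,c_jm\}$ if $\eps=+$ and $\{1,\dots,c_jm-1\}$ if $\eps=-$.

\begin{Lemma}\label{lc}
We have $Q_\eps(m)\ge1$ for all $m>m_\eps$.
\end{Lemma}

\begin{proof}
Fix $y\in\Z^n$ with sum $2km$, and count the pairs of points with sum $y$. The pairs counted by $E_\eps(m)^2$ correspond to the points with coordinate sum $km$ in the box $\prod_j\big(J_j(m)\cap(y_j-J_j(m))\big)$. This box is symmetric about $y/2$, so these points form its middle level. That level is the largest, because a product of polynomials $1+q+\cdots+q^b$ is symmetric and unimodal. The pairs counted by $E_\eps(m-1)E_\eps(m+1)$ form one level of the box $\prod_j\big(J_j(m-1)\cap(y_j-J_j(m+1))\big)$, whose sides are no longer. Now sum over $y$.
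\end{proof}

The next lemma is a form of Pellet's classical criterion.

\begin{Lemma}\label{pellet}
Suppose that $M>m_\eps$ and that $Q_\eps(m)>9$ for $m_\eps<m\le M$. For these $m$, the numbers $\rho_\eps(m)$ increase and $F_\eps(-\rho_\eps(m))$ has sign $(-1)^m$. Moreover, all zeros of $F_\eps$ in $|t|\le\rho_\eps(M)$ are real.
\end{Lemma}

\begin{proof}
By Lemma \ref{lc}, the ratios $E_\eps(m+1)/E_\eps(m)$ decrease to $1$. So the radii increase and are less than $1$. On $|t|=\rho_\eps(m)$, the terms of $F_\eps$ of index $m\pm1$ have modulus $Q_\eps(m)^{-1/2}<1/3$ relative to the $m$-th term. By Lemma \ref{lc}, those of index $m\pm j$ have relative modulus less than $3^{-j}$. Hence the $m$-th term dominates all the others together, which gives the sign. By Rouch\'e's theorem there are exactly $m$ zeros inside this circle and none on it, and $m_\eps$ of them are at the origin. Each successive circle adds one zero, which must equal its own conjugate.
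\end{proof}

\subsection{The case $k\le n^{0.99}$}

If $k=1$, then $h^*=1$. If $k=2$, we look for alternating signs as in \cite{FJS}. Let $n_1$ be the number of $c_j$ equal to $1$. By \eqref{roots},
$$\cos^{-n}\theta\cdot F(-\tan^2\theta)=\cos n\theta+n_1\sin^2\theta\cos^{n-2}\theta.$$
The last term is at most $2(1-2/n)^{n/2-1}<1$. So the signs at $\theta=\pi d/n$ alternate for $0\le d<n/2$. This shows that all but at most one of the $\lfloor n/2\rfloor$ roots are real, and hence all are.

Now let $3\le k\le n^{0.99}$, and put
$$\alpha=\frac\pi k,\qquad V(x)=\binom{kx+n-1}{n-1},\qquad v(x)=\frac xk+\frac{x^2}n.$$
Write $x_+(m)=m$ and $x_-(m)=m-n/k$. Then $V(x_\eps(m))$ is the count $E_\eps(m)$ with the upper bounds ignored. Let $M_\eps$ be the largest $m>m_\eps$ with $v(x_\eps(m))\le1/4$, and let $M_\eps=m_\eps$ if there is none.

\begin{Lemma}\label{ends}
Suppose $M_\eps>m_\eps$. Then $Q_\eps(m)>9$ for $m_\eps<m\le M_\eps$. Moreover,
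\begin{equation}\label{EV}
E_\eps(m)=(1+o(1))\,V(x_\eps(m))
\end{equation}
for $m=M_\eps$ and $m=M_\eps+1$.
\end{Lemma}

\begin{proof}
For $x\ge1$ we have
\begin{equation}\label{Vcurv}
\log\frac{V(x)^2}{V(x-1)V(x+1)}\ge\sum_{j=1}^{n-1}\frac{k^2}{(kx+j)^2}\ge\frac{k^2(n-1)}{(kx+1)(kx+n)}\ge\frac{0.7}{v(x)}.
\end{equation}
In our range this is at least $2.8>\log9$. So $Q_\eps(m)>9$ whenever \eqref{EV} holds at $m$, because $E_\eps(m\pm1)\le V(x_\eps(m\pm1))$.

In a uniformly random weak composition of $N$ into $n$ parts, a given part is at least $b$ with probability at most $(N/(N+n-1))^b$. For $\eps=-$, the relative error in \eqref{EV} is therefore at most
$$n\Big(1-\frac{n-1}{km-1}\Big)^{m-1}\le ne^{-(n-1)/(2k)}=o(1).$$
For $\eps=+$ and $m\ge j\ge1$, it is at most
$$n\Big(1+\frac{n-1}{km}\Big)^{-m-1}\le n\Big(\frac{(j+1)k}{n-1}\Big)^{j+1}.$$
This is $o(1)$ for $j=100$, and also for $j=1$ if $k\le n^{0.4}$.

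The remaining case is $\eps=+$, $k>n^{0.4}$ and $m<100$. Here $M_+\ge100$, so only the bound on $Q_+(m)$ is needed. Counting $0/1$ vectors gives $E(m)\ge\binom n{km}\ge V(m)e^{-O(k^2/n)}$. By \eqref{Vcurv}, $\log Q_+(m)\ge ak-O(k^2/n)>\log9$.
\end{proof}

\begin{Lemma}\label{gain}
Let $0<p\le1$ and $1\le\kappa<k$. If $q^\kappa=-p^k$, then
$$|1-q|\ge|1-pe^{\ii\alpha}|\exp\big(ap(k-\kappa)/k\big).$$
\end{Lemma}

\begin{proof}
For $\kappa=1$ and $\kappa=2$ the left side is $1+p^k$ and $(1+p^k)^{1/2}$ respectively, so it suffices to treat $\kappa\ge2$. By continuity assume $p=e^{-u}<1$. Put $z=u+\ii\alpha$ and $\lambda=k/\kappa$. Then $|1-q|\ge|1-e^{-\lambda z}|$. For $1\le s\le\lambda$, the argument of $\int_0^se^{yz}dy$ lies in $[0,s\alpha]\subseteq[0,\pi/2]$. Hence
$$\frac d{ds}\log|1-e^{-sz}|=\re\Big(\int_0^se^{yz}dy\Big)^{-1}\ge\cos(s\alpha)\frac u{e^{su}-1}\ge0.$$
Up to $\lambda'=\min(\lambda,5/4)$ we have $\cos(s\alpha)>1/4$. So the total increase is at least
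$$\frac14\log\frac{1-p^{\lambda'}}{1-p}\ge\frac14\log\big(1+p(\lambda'-1)\big).$$
Finally, $\lambda'-1\ge(k-\kappa)/(4k)$.
\end{proof}

\begin{Prop}\label{signs}
Let $M_+<d<n-M_-$. Put $\theta=\pi d/n$ and $t_d=(\sin\theta/\sin(\theta+\alpha))^k$. Then $F(-t_d)$ has sign $(-1)^d$.
\end{Prop}

\begin{proof}
Put $\theta'=\pi-\alpha-\theta=\pi x_-(n-d)/n$ and $X=n\sin\theta\sin\theta'$. Define $x_0>0$ by $v(x_0)=1/4$. Both $\theta$ and $\theta'$ exceed $\theta_0=\pi x_0/n=o(1)$. Since $\alpha\le\pi/3$,
$$X\ge n\sin\theta_0\sin(\theta_0+\alpha)\ge(1-o(1))\frac{\sin(\pi/3)}{\pi/3}\,\pi^2v(x_0)>2.$$

Let $q_0=t_d^{1/k}e^{\ii\alpha}$. By the law of sines, $1-q_0=e^{-\ii\theta}\sin\alpha/\sin\theta'$. Put $D=|1-q_0|^{-n}$. The terms of \eqref{roots} with $T=\emptyset$ and $q\in\{q_0,\bar q_0\}$ sum to $(-1)^d\,2D/k$. We show that they dominate.

The other terms with $T=\emptyset$ have $\arg q=\pm(2j+1)\alpha$, where $1\le j\le(k-1)/2$. For these,
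$$\frac{|1-q|^2}{|1-q_0|^2}=1+\frac{4X}n\cdot\frac{\sin(j\alpha)\sin((j+1)\alpha)}{\sin^2\alpha}\ge1+\frac{3j^2}n.$$
Their total is at most $2D/k$ times $\sum_{j\ge1}(1+3j^2/n)^{-n/2}$, and this sum tends to $\sum_{j\ge1}e^{-3j^2/2}<1/4$.

Now let $T\ne\emptyset$. Put $\lambda=k/\kappa\ge1+1/k$, $p=\min(|q_0|,|q_0|^{-1})$ and $\mu=np/k$. If $|q_0|\le1$, Lemma \ref{gain} bounds the contribution of $T$ by $Dp^{\lambda|T|}e^{-a\mu|T|}$. If $|q_0|>1$, we apply the lemma to $1/q$ and get the exponent $\lambda(n-|T|)-n$ in place of $\lambda|T|$. This exponent is at least $\lambda|T|$ because $c(T)n/k\ge2|T|$, so the same bound holds. Thus all nonempty $T$ together contribute at most $D(e^Y-1)$, where $Y=k\mu p^{1/k}e^{-a\mu}$.

It remains to show that $kY=o(1)$. If $p\le1/2$, then
$$2<X=\frac{np\sin^2\alpha}{|1-pe^{\ii\alpha}|^2}\le\frac{4\pi^2\mu}k.$$
If $p>1/2$, then $\mu\ge n^{0.01}/2$. In both cases $k\le C(1+\mu)^{100}$. So $kY\to0$ along any sequence with $\mu\to\infty$. Along a sequence with $n\to\infty$ and $\mu$ bounded, $k$ is bounded and $p=k\mu/n\to0$, so again $kY\to0$.
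\end{proof}

\begin{Prop}\label{small}
If $k\le n^{0.99}$, then $h^*$ is real-rooted.
\end{Prop}

\begin{proof}
Assume $k\ge3$. Evaluate $F(-y)$ at the following values of $y$, in this order:
\begin{itemize}
\item a very small $y>0$, and then $\rho_+(1),\dots,\rho_+(M_+)$;
\item the numbers $t_d$ for $M_+<d<n-M_-$;
\item $1/\rho_-(M_-),\dots,1/\rho_-(m_-+1)$, and then a very large $y$.
\end{itemize}
By Lemmas \ref{pellet} and \ref{ends}, Proposition \ref{signs} and \eqref{recip}, the signs are $(-1)^0,\dots,(-1)^{n-m_-}$. Since $\deg h^*=n-m_-$, it suffices to check that the list is increasing.

Each group is increasing, so only the two junctions need attention. Suppose $M_\eps>m_\eps$, and put $x=x_\eps(M_\eps)$ and $\psi=\pi(x+1)/n$. By Lemma \ref{ends}, and since $k=o(n)$,
$$\rho_\eps(M_\eps)<\frac{E_\eps(M_\eps)}{3E_\eps(M_\eps+1)}=\frac{1+o(1)}3\prod_{j=1}^k\frac{kx+j}{kx+j+n-1}<\Big(\frac\psi{\psi+\alpha}\Big)^k.$$
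The right side is at most $(\sin\psi/\sin(\psi+\alpha))^k$. This equals $t_{M_++1}$ if $\eps=+$, and $1/t_{n-M_--1}$ if $\eps=-$.
\end{proof}

\subsection{The Ehrhart polynomial when $k>n^{0.99}$}

From now on $k>n^{0.99}$. We use the following standard fact twice.

\begin{Lemma}\label{mean}
Let $g$ be a log-concave probability density on $\R$ with mean $\mu$ and standard deviation $\sigma$. Then $g(\mu)\ge a/\sigma$. For a log-concave distribution on $\Z$ with integer mean, $g(\mu)\ge a/(1+\sigma)$.
\end{Lemma}

\begin{proof}
Suppose $g(\mu+L)=e^\lambda g(\mu)$ with $\lambda>0$, and say $L>0$. Then $g(\mu+x)\ge g(\mu)$ for $0\le x\le L$, and $g(\mu-x)\le g(\mu)e^{-\lambda x/L}$ for $x\ge0$. The first moments on the two sides of $\mu$ are equal, so $L^2/2\le(L/\lambda)^2$. Thus $g(\mu)\ge e^{-\sqrt2}\sup g$, and Chebyshev's inequality finishes the proof.
\end{proof}

\begin{Prop}\label{curv}
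We have $Q_\eps(m)>9$ for $m_\eps<m\le n^{0.485}$.
\end{Prop}

\begin{proof}
Identify $\eps$ with $\pm1$, so that $J_j(m)$ has $b_j=c_jm+\eps$ elements. For $z\ge0$, let $X_j\in J_j(m)$ be independent, with probabilities $e^{-zx}/Z_j(m,z)$. Then
$$E_\eps(m)=e^{\Psi(m,z)}P(m,z),\qquad\Psi(m,z)=kmz+\sum_j\log Z_j(m,z),$$
where $P(m,z)$ is the probability that $\sum X_j=km$. We have $\Var X_j\le\min(b_j^2,z^{-2})$. The mean $\mu_j(m)$ of $X_j$ satisfies
$$z\mu_j(m)=\beta(\eps z)-\beta(b_jz),\qquad\text{where }\beta(u)=\frac u{e^u-1}\text{ and }\beta''(u)\ge ae^{-|u|}.$$
For fixed $z$, this makes $\mu_j$ a concave function of real $m$ with $\mu_j(0)=0$.

Choose $z\ge0$ with $\sum\mu_j(m)=km$. This is possible because $k\le|c|/2$, and because $km$ exceeds the least value of $\sum X_j$ by at least $k$. The latter fact also gives $k\le n/(e^z-1)$, so $e^z\le2n^{0.01}$. Define
\begin{align*}
A_j&=\log\frac{Z_j(m,z)^2}{Z_j(m-1,z)Z_j(m+1,z)}=-\log\Big(1-\frac{\sinh^2(c_jz/2)}{\sinh^2(b_jz/2)}\Big),\\
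B_j&=\frac{2\mu_j(m)}m-\mu_j(m+1)+\mu_j(m-1).
\end{align*}
Clearly $A_j\ge0$, and concavity gives $B_j\ge\mu_j(m)/m-\mu_j'(m)\ge0$. There is an absolute constant $a_0\in(0,1)$ with the following two properties. If $c_jmz\le1$, then $A_j\ge a_0/m^2$. If $c_jmz>1$, then
$$zB_j\ge\frac1m\int_{\eps z}^{b_jz}(u-\eps z)\beta''(u)\,du\ge\frac{a_0e^{-z}}m.$$
Put $\gamma=a_0e^{-z}/8$ and $\delta=\gamma z/m$. In both cases $A_j+\delta B_j\ge8\gamma^2/m^2$. Taylor's formula in $z$, with the variance bound, gives
\begin{equation}\label{psi}
2\Psi(m,z)-\Psi(m-1,z+\delta)-\Psi(m+1,z-\delta)\ge\sum_j\Big(A_j+\delta B_j-\frac{4\gamma^2}{m^2}\Big).
\end{equation}
Each summand is at least $4\gamma^2/m^2\ge an^{-0.99}$.

Let $\ell\asymp\min(b_1,1+1/z)$ be the reciprocal of the largest point probability of $X_1$. The sum $\sum X_j$ is log-concave, so Lemma \ref{mean} gives $P(m,z)\ge a/(\sqrt n\,\ell)$. Unless $(\eps,m)=(+,1)$, replacing $m$ by $m\pm1$ changes $b_1$ by a factor of at most $3$. Conditioning on $X_2,\dots,X_n$ then gives $P(m\pm1,z\mp\delta)\le C/\ell$. In the exceptional case $P(0,z+\delta)=1$. There the missing factor $\ell$ is supplied by the first summand of \eqref{psi}, because $A_1\ge\log(\ell/2)$. In all cases $\log Q_\eps(m)\ge an^{0.01}-O(\log n)$.
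\end{proof}

\begin{Prop}\label{disc}
Every complex root of $E$ has modulus less than $n^{0.48}$.
\end{Prop}

\begin{proof}
Let $0<|\eta|\le n^{-0.48}$. We show that $\widehat E(\eta)=\eta^{n-1}E(1/\eta)$ is not zero.

\smallskip
\textit{Step 1: notation.} Choose $w_0\ge0$ such that independent variables $Y_j$, with densities proportional to $e^{-w_0y}$ on $[0,c_j]$, have total mean $k$. Put $\ell_j=\min(c_j,1/w_0)$ and $S^2=\sum\ell_j^2$. The mean of $Y_j$ is at most $\ell_j$, and $\Var Y_j\asymp\ell_j^2$. Together with \eqref{norm}, this gives
\begin{equation}\label{ell}
w_0\le n^{0.01},\qquad\ell_j\ge n^{-0.01},\qquad c_1\le k\le\sqrt n\,S\le n\ell_1\le n^2\ell_2.
\end{equation}
For a complex variable $w$, put $\Theta(w)=\frac w2\coth\frac w2$ and
$$\phi_j(w)=\frac{2\sinh(c_jw/2)}w,\qquad f_j(w)=\eta\,\frac{\sinh((c_j+\eta)w/2)}{\sinh(\eta w/2)}=\Theta(\eta w)\phi_j(w)+\eta\cosh\frac{c_jw}2.$$
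Let $K=k-|c|/2$. The function $e^{Kw}\prod\phi_j(w)$ has a critical point at $w_0$. Call its value there $W$.

Below, $w=\gamma+\ii y$ with $w_0/2\le\gamma\le2w_0$. We have $\phi_j(\gamma)\asymp\ell_je^{c_j\gamma/2}$ and
\begin{equation}\label{env}
|\phi_j(w)|\le\phi_j(\gamma)e_j(y),\qquad e_j(y)=(1+a\ell_j^2y^2)^{-1/2}.
\end{equation}
To see \eqref{env}, write $c_jw/2=u+\ii v$ and $g=(u/\sinh u)^2$. Then
$$\frac{\phi_j(\gamma)^2}{|\phi_j(w)|^2}-1=\frac{(1-g)v^2+g(v^2-\sin^2v)}{u^2+g\sin^2v}\ge\frac{av^2}{\max(1,u^2)},$$
since $1-g\ge a\min(1,u^2)$ and $v^2-\sin^2v\ge\frac13v^2\sin^2v$.

\smallskip
\textit{Step 2: an integral for $\widehat E$.} Let
$$I_\gamma=\frac1{2\pi}\int_{|\eta w|\le1/2}e^{Kw}\prod_jf_j(w)\,dy.$$
We claim that
\begin{equation}\label{trunc}
|\widehat E(\eta)-I_\gamma|\le n^{-0.4n}e^{k(\gamma-w_0)}W/S.
\end{equation}
Expand the integrand in powers of $\eta$:
$$e^{Kw}\prod_jf_j(w)=\sum_{T\subseteq[n]}(-1)^{|T|}e^{(k-c(T)-\eta|T|)w}\Big(\frac\eta{1-e^{-\eta w}}\Big)^n=\sum_{l\ge0}G_l(w)\eta^l.$$
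By \eqref{katz}, $\widehat E(\eta)$ is the sum of the residues at $w=0$ of the terms with $c(T)<k$. The part of $G_l$ coming from $T$ is a multiple of $e^{(k-c(T))w}w^{l-n}$. For $l\le n-2$ and $\gamma>0$, its integral against $dy/2\pi$ equals its residue if $c(T)<k$, and is zero otherwise. Since $E(0)=1$,
$$\widehat E(\eta)=\eta^{n-1}+\frac1{2\pi}\int_\R\ \sum_{l\le n-2}G_l(w)\eta^l\,dy.$$

Put $\omega=\max(|w|,1/c_1)$. If $\eta$ is replaced by any number of modulus $1/\omega$, then $|e^{-c_jw/2}f_j(w)|\le C/\omega$. So Cauchy's estimate gives $|G_l(w)|\le C^ne^{k\gamma}\omega^{l-n}$. This extends the last formula to $\gamma=0$. It also bounds the terms $l\ge n-1$ by $C^ne^{k\gamma}|\eta|^{n-1}/\omega$ in total where $|\eta w|\le1/2$, and the terms $l\le n-2$ by $C^ne^{k\gamma}|\eta|^{n-2}/|w|^2$ in total elsewhere. Integrating,
$$|\widehat E(\eta)-I_\gamma|\le c_1e^{k\gamma}(C|\eta|)^{n-2}.$$
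On the other hand, \eqref{ell} gives $W/S\ge c_1e^{kw_0}(an^{-0.01})^n$. This proves \eqref{trunc}.

\smallskip
\textit{Step 3: comparing $f_j$ with $\phi_j$.} On the path of integration we have $\Theta(\eta w)=1+O(|\eta w|^2)$ and $|\eta|\le1/|y|$. Therefore
\begin{equation}\label{glob}
|f_j(w)-\phi_j(w)|\le\frac{C|\eta|}{\ell_j}\phi_j(\gamma),\qquad|f_j(w)|\le\frac C{\ell_j|y|}\phi_j(\gamma).
\end{equation}
On the disc $|w-w_0|\le1/(2\ell_j)$, the even function
$$u_j(w)=\log\frac{f_j(w)}{\phi_j(w)}=\log\Big(\Theta(\eta w)+\frac\eta{c_j}\Theta(c_jw)\Big)$$
is analytic and is $O(|\eta|/\ell_j)=O(n^{-0.47})$. On the same disc, $\phi_j'/\phi_j=c_j/2+O(\ell_j)$. Cauchy's estimates give, for $|w-w_0|\le1/(4\ell_j)$,
\begin{equation}\label{loc}
u_j''(w)=O(|\eta|\ell_j),\qquad(\log f_j)'''(w)=O(\ell_j^3),\qquad u_j'(w_0)=O(|\eta|w_0\ell_j).
\end{equation}
The last bound uses $u_j'(0)=0$ when $w_0\ell_j<1/4$. We also have
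$$W':=\Big|e^{Kw_0}\prod_jf_j(w_0)\Big|=We^{O(n^{0.53})}.$$
By \eqref{trunc}, it now suffices to find $\gamma$ with
\begin{equation}\label{goal}
k|\gamma-w_0|=O(n)\qquad\text{and}\qquad|I_\gamma|\ge e^{-O(n)}W'/S.
\end{equation}

\smallskip
\textit{Step 4: the case $w_0\le n^{-0.05}$.} Here all $\ell_j\ge1$. Take $\gamma=w_0$, and put $\chi_j=\phi_j(w)/\phi_j(w_0)$ and $g_j=f_j(w)/f_j(w_0)$. By Fourier inversion, $\frac1{2\pi}\int_\R e^{\ii Ky}\prod\chi_j\,dy$ is the density of $\sum Y_j$ at its mean. By Lemma \ref{mean} it is at least $a/S$. We show that passing from $\chi_j$ to $g_j$, and truncating the path, changes this integral by $o(1/S)$.

For $|y|>n^{0.1}$, both products are at most $(C/|y|)^n/\ell_1$, by \eqref{env} and \eqref{glob}. This range contributes $o(1/S)$.

For $|y|\le n^{0.1}$, put $y_j=\min(\ell_j|y|,1)$ and $U=\sum y_j^2$. Then
$$|g_j-\chi_j|\le C|\eta|\,(w_0y_j+n^{0.1}y_j^2)\,e_j(y).$$
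This follows from \eqref{loc} if $\ell_j|y|\le1/4$. Otherwise it follows from \eqref{glob} and $1/\ell_j\le C|y|e_j(y)$. Since $|\eta|w_0\sqrt n\le n^{-0.03}$ and $e_j\le e^{-ay_j^2}$, we get
$$\Big|\prod g_j-\prod\chi_j\Big|\le\Big(e^{Cn^{-0.03}(\sqrt U+U)}-1\Big)\prod e_j\le Cn^{-0.03}e_1e_2e^{-aU}.$$
For $|y|\le1/\ell_1$ we have $U=S^2y^2$. For larger $|y|$ we have $U\ge S^2/\ell_1^2$, so $e^{-aU}\le C\ell_1/S$. Also $\int e_1e_2\,dy=O(\ell_1^{-1}\log n)$, because $\ell_1\le n\ell_2$. So this range contributes $O(n^{-0.03}S^{-1}\log n)$. Hence $|I_\gamma|\ge aW'/S$.

\smallskip
\textit{Step 5: the case $w_0>n^{-0.05}$.} Here $n^{-0.05}\le\ell_jw_0\le1$, so $Sw_0\ge n^{0.45}$. Put $h(w)=Kw+\sum\log f_j(w)$ on $|w-w_0|\le w_0/4$. By \eqref{loc},
$$h'(w_0)=O(n^{0.03}S),\qquad H:=h''(w_0)=(1+o(1))\sum_j\Var Y_j,\qquad h'''(w)=O(S^2/w_0).$$
Let $w_1=w_0-h'(w_0)/H$ and $\gamma=\re w_1$. Then $|w_1-w_0|=O(n^{0.03}/S)=o(w_0)$, and $k|\gamma-w_0|=O(n^{0.53})$ by \eqref{ell}. We split $I_\gamma$ into three ranges.

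For $|y|\le n^{0.1}/S$, Taylor's formula gives
$$h(w)=h(w_0)-\frac{h'(w_0)^2}{2H}-\frac H2(y-\operatorname{Im}w_1)^2+O(n^{-0.15}).$$
This Gaussian integral has modulus at least $e^{-O(n^{0.06})}W'/S$.

For $n^{0.1}/S\le|y|\le a_1w_0$, with $a_1$ a small absolute constant, Taylor's formula gives $\re(h(w)-h(w_0))\le-aS^2y^2$. This range contributes at most $e^{-an^{0.2}}W'/S$.

For $|y|\ge a_1w_0$, \eqref{env} and \eqref{glob} give $|f_j(w)|\le(1-an^{-0.1})\phi_j(\gamma)$. Use this for $j\ge3$, and the second bound of \eqref{glob} for $j=1,2$. We have $e^{K\gamma}\prod\phi_j(\gamma)=W'e^{O(n^{0.53})}$ and $1/(\ell_1\ell_2w_0)\le n/S$. So this range contributes at most $e^{-an^{0.9}}W'/S$.

The first range dominates, which proves \eqref{goal}.
\end{proof}

\subsection{The middle roots when $k>n^{0.99}$}

Let $z_1,\dots,z_{n-1}$ be the roots of $E(m)=\sum_jd_jm^j$. The Laplace transform of $E$ is
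$$L(\sigma)=\sum_j\frac{d_j\,j!}{\sigma^{j+1}}=\frac{d_{n-1}(n-1)!}{\sigma^n}\Lambda(\sigma),\qquad\Lambda(\sigma)=\frac1{(n-1)!}\int_0^\infty\prod_j(x-\sigma z_j)\,e^{-x}dx.$$

\begin{Lemma}\label{lap}
For $\sigma=s+\ii\tau$ with $0<|\sigma|\le8\sqrt n$, we have $|\Lambda(\sigma)|=e^{o(n)}$ and
$$\frac\partial{\partial\tau}\log|L(\sigma)|=-(1+o(1))\frac{n\tau}{|\sigma|^2}.$$
\end{Lemma}

\begin{proof}
We use Walsh's coincidence theorem \cite[Section 3.4]{RS}. It says that if a symmetric multi-affine polynomial is evaluated at points of a closed disc, then it takes the same value at $(\zeta,\dots,\zeta)$ for some $\zeta$ in that disc. Apply it to the points $\sigma z_j$, for $|\sigma|\le n^{0.51}$. By Proposition \ref{disc},
$$\Lambda(\sigma)=\sum_{j<n}\frac{(-\zeta)^j}{j!}\qquad\text{for some }|\zeta|\le n^{0.99}.$$
This differs from $e^{-\zeta}$ by at most $|\zeta|^ne^{|\zeta|}/n!<e^{-|\zeta|}$, so it is not zero.

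Thus $\Lambda$ is a product of fewer than $n$ factors $1-\sigma/\xi$ with $|\xi|>n^{0.51}$. For $|\sigma|\le8\sqrt n$ this gives $|\Lambda|=e^{o(n)}$ and $(\log\Lambda)''=O(n^{-0.02})$. Since $(\log\Lambda)'$ is real on the real axis, $\partial_\tau\log|\Lambda|=O(n^{-0.02}|\tau|)$. The factor $\sigma^{-n}$ gives the main term.
\end{proof}

\begin{Prop}\label{middle}
Every zero of $F$ with $e^{-2\sqrt n}\le|t|\le e^{2\sqrt n}$ is real.
\end{Prop}

\begin{proof}
Differentiating the partial fraction expansion of $1/(1-e^{-\sigma})$ gives the Poisson summation formula $F(e^{-\sigma})=\frac12+\sum_{l\in\Z}L(\sigma+2\pi\ii l)$, summed symmetrically. We write it as
\begin{equation}\label{poisson}
F(e^{-s-\ii\tau})=\Phi(s+\ii\tau)+\overline{\Phi(s+\ii(2\pi-\tau))},
\end{equation}
where
$$\Phi(\sigma)=L(\sigma)+\frac14+\sum_{l\ge1}\Big(L(\sigma_l)-\frac1{2\pi\ii l}\Big),\qquad\sigma_l=\sigma+2\pi\ii l.$$

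We claim that $|\Phi/L-1|\le0.05$ on the rectangle $|s|\le2\sqrt n+1$, $-1\le\tau\le2\pi+1$. The quotient is analytic there, including at $0$. Let $\sigma\ne0$ lie in the rectangle. By Lemma \ref{lap}, the maximum of $|L|$ on the circle of radius $4\sqrt n$ is at most $0.8^n|L(\sigma)|$. So Cauchy's estimate gives
$$|d_j|\,j!\le0.8^n|L(\sigma)|\,(4\sqrt n)^{j+1}.$$
Since $d_0=1$, the number $|L(\sigma)|$ is exponentially large. The same bound shows that the differences $L(\sigma_l)-1/\sigma_l$ with $|\sigma_l|>8\sqrt n$ sum to $o(|L(\sigma)|)$. The corresponding terms $1/\sigma_l$, together with all the constants in $\Phi$, sum to $O(\log n)=o(|L(\sigma)|)$.

For $l\ge1$ with $|\sigma_l|\le8\sqrt n$, we have $|\sigma_l|^2-|\sigma|^2\ge4\pi(\pi-1)l^2$ and $|\sigma|^2\le(4+o(1))n$. Integrating Lemma \ref{lap} from $|\tau|$ to $\tau+2\pi l$ gives
$$|L(\sigma_l)/L(\sigma)|\le(1+6.6\,l^2/n)^{-0.49n}.$$
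The sum of these bounds tends to $\sum_{l\ge1}e^{-3.234\,l^2}<0.04$, which proves the claim.

By Cauchy's estimate, $|(\log(\Phi/L))'|\le0.06$ for $|s|\le2\sqrt n$ and $0\le\tau\le2\pi$. For $0<\tau<\pi$, Lemma \ref{lap} now gives
$$\log\frac{|\Phi(s+\ii\tau)|}{|\Phi(s+\ii(2\pi-\tau))|}\ge\int_\tau^{2\pi-\tau}\Big(\frac y5-0.06\Big)dy=(2\pi-2\tau)\Big(\frac\pi5-0.06\Big)>0.$$
So the two terms of \eqref{poisson} cannot cancel. Up to conjugation, this covers every nonreal $t$ in the annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{small}, assume $k>n^{0.99}$. Put $M=\lfloor0.6\sqrt n\rfloor$. For $m\ge1$ we have $E_\eps(m)=d_{n-1}\prod_j(m-\eps z_j)$. So for $n^{0.485}\le m\le M$, Proposition \ref{disc} gives
$$\log Q_\eps(m)=(1+o(1))\frac n{m^2}>\log9,\qquad-\log\rho_\eps(M)=(1+o(1))\frac nM<2\sqrt n.$$
Proposition \ref{curv} covers smaller $m$. By Lemma \ref{pellet} and \eqref{recip}, all roots of $h^*$ with $|t|\le e^{-2\sqrt n}$ or $|t|\ge e^{2\sqrt n}$ are real. The remaining roots are real by Proposition \ref{middle}. The last assertion of the theorem follows from Theorem \ref{known} and Newton's inequalities.
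\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The reduction to \eqref{norm} preserves the family $I^n_{r,k}$, so assume $r\le k\le rn/2$. By Theorem \ref{B}, it suffices to show that for each fixed $n$ only finitely many $r$ can fail. This is a case of Nill's theorem on polytopes of large width \cite{Nill}, and it can also be seen directly. By \eqref{katz}, $E(m)/r^{n-1}=\nu m^{n-1}+O_n(1/r)$ coefficientwise. Here $\nu$ is the density of a sum of $n$ independent uniform variables on $[0,1]$ at $k/r$, which is bounded below on $[1,n/2]$. So $h^*/(\nu r^{n-1})$ tends, uniformly in $k$, to the Eulerian polynomial $(1-t)^n\sum_mm^{n-1}t^m$. That polynomial has $n-1$ simple real roots. Since $\deg h^*\le n-1$, the polynomial $h^*$ is real-rooted for all large $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} E. Bullock and Y. Jiang, The Ehrhart series of alcoved polytopes, arXiv:2412.02787.

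\bibitem{CK} O. Clarke and M. K\"olbl, Equivariant Ehrhart theory of hypersimplices, arXiv:2412.06524.

\bibitem{DHK} J. A. De Loera, D. C. Haws and M. K\"oppe, Ehrhart polynomials of matroid polytopes and polymatroids, Discrete Comput. Geom. 42 (2009), 670--702.

\bibitem{Early} N. Early, Conjectures for Ehrhart $h^*$-vectors of hypersimplices and dilated simplices, arXiv:1710.09507.

\bibitem{EKS} S. Elia, D. Kim and M. Supina, Techniques in equivariant Ehrhart theory, arXiv:2205.05900.

\bibitem{Fer} L. Ferroni, On the Ehrhart polynomial of minimal matroids, Discrete Comput. Geom. 68 (2022).

\bibitem{FJS} L. Ferroni, K. Jochemko and B. Schr\"oter, Ehrhart polynomials of rank two matroids, Adv. in Appl. Math. 141 (2022), 102410.

\bibitem{FM} L. Ferroni and D. McGinnis, Lattice points in slices of prisms, arXiv:2202.11808.

\bibitem{Fu} H. Fu, Real-rootedness and ultra log-concavity of rank-two matroid Ehrhart $h^*$-polynomials, arXiv:2609.37439.

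\bibitem{Jpos} Y. Jiang, The Ehrhart $h^*$-polynomials of positroid polytopes, arXiv preprint (2024).

\bibitem{Jflag} Y. Jiang, A flag refinement of the $h^*$-formula for the hypersimplices, arXiv:2610.07451.

\bibitem{Katz} M. Katzman, The Hilbert series of algebras of Veronese type, Comm. Algebra 33 (2005), 1141--1146.

\bibitem{Kim} D. Kim, A combinatorial formula for the Ehrhart $h^*$-vector of the hypersimplex, arXiv:1810.02255.

\bibitem{LP} T. Lam and A. Postnikov, Alcoved polytopes I, arXiv:math/0501246.

\bibitem{Mei} E. Meinrenken, Tilings defined by affine Weyl groups, Pacific J. Math. 242 (2009).

\bibitem{Nill} B. Nill, Lattice polytopes of large width have real-rooted (local) Ehrhart $h^*$-polynomials, arXiv:2608.03635.

\bibitem{RS} Q. I. Rahman and G. Schmeisser, Analytic Theory of Polynomials, Oxford University Press, 2002.

\bibitem{EC1} R. Stanley, Enumerative Combinatorics, Volume 1, second edition, Cambridge University Press, 2012.

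\end{thebibliography}
\end{document}
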